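\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbb{R}}}
\newcommand\E{{\mathbb{E}}}
\newcommand\Var{{\operatorname{Var}}}
\newcommand\Cov{{\operatorname{Cov}}}
\newcommand\supp{\operatorname{supp}}
\newcommand\BN{{\mathbf N}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of the CLT for roots of orthogonal polynomials]
{A short proof of the Central Limit Theorem for real roots of random orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Do, H.~Nguyen, O.~Nguyen and Pritsker that the
number of real roots of a Gaussian random orthogonal polynomial in the bulk is asymptotically
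normal. Up to an error of at most one, the number of roots is the integral of a fixed
square-integrable function of the polynomial and its first two derivatives. Normality then follows
from Gaussian integration by parts, with no chaos expansion, cumulants or decay of correlations.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite positive Borel measure $\mu$ on $\R$ whose support is compact and infinite, and let
$p_j(x)=\gamma_jx^j+\cdots$, $\gamma_j>0$, be its orthonormal polynomials. Given independent
standard Gaussian variables $\xi_0,\xi_1,\dots$, put
$$H_n(x)=\sum_{j=0}^n\xi_jp_j(x),$$
and for $a<b$ write $N_n([a,b])$ for the number of roots of $H_n$ in $[a,b]$.

The mean of this count was understood first. Das \cite{Das} treated the Legendre case, and
Lubinsky, Pritsker and Xie \cite{LPX} treated general measures. The variance was found by
Granville and Wigman \cite{GW} for the related trigonometric model, and by Lubinsky and Pritsker
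for the present one.

\begin{theorem}[Variance in the bulk, {\cite[Theorem 1.2]{LP}}]\label{thm:var}
Suppose that $\mu$ is regular, meaning that $\gamma_n^{1/n}\to1/\operatorname{cap}(\supp\mu)$.
Suppose also that on an interval $[a',b']\subset\supp\mu$ the measure $\mu$ is absolutely
continuous with a positive continuous density, and that
$\sup_n\|p_n\|_{L_\infty[a',b']}<\infty$. Then for $[a,b]\subset(a',b')$,
$$\lim_{n\to\infty}\frac1n\Var(N_n([a,b]))=c_{a,b}:=c\int_a^b\omega(y)\,dy,$$
where $\omega$ is the density of the equilibrium measure of $\supp\mu$ and $c>0$ is an explicit
absolute constant.
\end{theorem}

As for the fluctuations, they were shown to be Gaussian for trigonometric polynomials in
\cite{GW,AL}, and for Chebyshev polynomials in \cite{ADL}. The general statement is due to Do,
H.~Nguyen, O.~Nguyen and Pritsker.

\begin{theorem}[Central Limit Theorem, \cite{DNNP}]\label{thm:CLT}
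Under the hypotheses of Theorem \ref{thm:var},
$$\frac{N_n([a,b])-\E N_n([a,b])}{\sqrt{c_{a,b}n}}\xrightarrow{d}\BN(0,1).$$
\end{theorem}

The proof in \cite{DNNP} expands Kac's counting formula in Wiener chaos, estimates the contractions
in each chaos, and controls the tail of the expansion by comparison with the local limit processes.
A second proof is due to Gass \cite{Gass}, who obtains the asymptotics of every cumulant from the
Kac--Rice densities of all orders. Both proofs use the off-diagonal decay and the universality
limits of the reproducing kernel. For other ensembles, recent proofs with rates of convergence
regularize Kac's formula and apply the Malliavin--Stein method \cite{HSW}, or couple the polynomial
to a process with finite range of dependence \cite{WLL}.

In this note we give a much shorter proof of Theorem \ref{thm:CLT}. The Gaussian shape of the
fluctuations is established from scratch and under weaker hypotheses, as follows.

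\begin{theorem}[Gaussian approximation in the bulk, main result]\label{thm:main}
Suppose that on $[a',b']$ the measure $\mu$ is absolutely continuous, with a density lying between
two positive constants. Let $[a,b]\subset(a',b')$ and
$$W_n=\frac{N_n([a,b])-\E N_n([a,b])}{\sqrt n}.$$
Then $\Var(W_n)$ is bounded, and for every $\la\in\R$,
\begin{equation}\label{eqn:goal}
\lim_{n\to\infty}\Big(\E e^{i\la W_n}-e^{-\la^2\Var(W_n)/2}\Big)=0.
\end{equation}
\end{theorem}

Theorem \ref{thm:var}, which is also an input in \cite{DNNP}, plays no part in the proof of
Theorem \ref{thm:main}. We use it only to replace $\Var(W_n)$ by the constant $c_{a,b}$ that
it defines.

The main point is the choice of a counting formula. Angst and Poly \cite{AP}, and Hungerb\"uhler
and Wasem \cite{HW}, count the zeros of a function $f$ by differentiating $\arctan(f'/f)$, or
another function of $f'/f$. This gives the integrand $(f'^2-ff'')/(f^2+f'^2)$, which just fails to
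be square integrable when $(f,f',f'')$ is a nondegenerate Gaussian vector. We differentiate
$$\arctan\big(f'|f'|/f\big)$$
instead, a choice that we have not seen elsewhere. It respects the relation $|f|\asymp f'^2$ near a
double root, and the resulting integrand \emph{is} square integrable. We can therefore approximate
it in $L^2$ by a smooth integrand, for which normality is easy.

The remaining ideas are known, although we prove what we use. Approximating the integrand in $L^2$
is the scheme of Breuer and Major \cite{BM}. The smooth case is handled by a form of Chatterjee's
second order Poincar\'e inequality \cite{Ch}, which Nourdin, Peccati and Reinert \cite{NPR} applied
to integrals along stationary processes. The approximation error is controlled by a variance
version of the semigroup proof of the Brascamp--Lieb inequality \cite{CLL,BCLM}. Our argument does
not recover the cumulant asymptotics of \cite{Gass}, and we do not claim a lower bound for
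$\Var(W_n)$ in the generality of Theorem \ref{thm:main}.

\subsection{Preparations}

From now on the hypotheses of Theorem \ref{thm:main} are in force and $n\ge3$. The letter $C$
denotes positive constants depending only on $\mu,a,b,a',b'$. Vectors carry the Euclidean norm and
matrices the operator norm.

Let $\xi=(\xi_0,\dots,\xi_n)$ and $I_n=[na,nb]$. For $v\in\R^{n+1}$ and $t\in\R$, set
$$P_v=\sum_{j=0}^nv_jp_j,\qquad f_v(t)=\frac1{\sqrt n}P_v(t/n),\qquad
A_tv=\big(f_v(t),f_v'(t),f_v''(t)\big).$$
Thus $\int P_v^2\,d\mu=|v|^2$, the map $A_t:\R^{n+1}\to\R^3$ is linear, and $N_n([a,b])$ is the
number of roots of $f_\xi$ in $I_n$. The next lemma, proved in Section \ref{sect:bounds}, is all
that we need to know about $\mu$.

\begin{lemma}\label{lemma:bounds}
There is a constant $M$, independent of $n$, such that
\begin{itemize}
\item[(i)] $\int_{I_n}|A_tv|^2\,dt\le M|v|^2$ for all $v\in\R^{n+1}$;
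\item[(ii)] $M^{-1}|w|^2\le|A_t^\top w|^2\le M|w|^2$ for all $t\in I_n$ and $w\in\R^3$.
\end{itemize}
\end{lemma}

We will also use the dual form of (i): for bounded measurable $t\mapsto w_t\in\R^3$,
\begin{equation}\label{eqn:dual}
\Big|\int_{I_n}A_t^\top w_t\,dt\Big|^2
=\sup_{|v|=1}\Big(\int_{I_n}\langle w_t,A_tv\rangle\,dt\Big)^2\le M\int_{I_n}|w_t|^2\,dt.
\end{equation}

\section{Polynomial inequalities in the bulk: proof of Lemma \ref{lemma:bounds}}\label{sect:bounds}

{\bf Upper bounds.} The Legendre polynomials of an interval $[\alpha,\beta]$ satisfy
$-\big((x-\alpha)(\beta-x)L_j'\big)'=j(j+1)L_j$. Expanding a polynomial $P$ of degree at most $n$
in this orthogonal basis and integrating by parts gives the classical inequality
$$\int_\alpha^\beta(x-\alpha)(\beta-x)P'(x)^2\,dx\le n(n+1)\int_\alpha^\beta P(x)^2\,dx.$$
Apply it to $P_v,P_v',P_v''$ in turn, on strictly nested intervals shrinking from $[a',b']$ to
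$[a,b]$. Since the density of $\mu$ is bounded below, we obtain
$$\int_a^b\big(P_v^{(k)}\big)^2dx\le Cn^{2k}\int_{a'}^{b'}P_v^2\,dx\le Cn^{2k}|v|^2,
\qquad0\le k\le3.$$
After rescaling, this says that $\int_{I_n}(f_v^{(k)})^2dt\le C|v|^2$ for $k\le3$, which contains
(i). Next, every $C^1$ function $g$ satisfies
$\max_{I_n}g^2\le|I_n|^{-1}\int_{I_n}g^2+\int_{I_n}2|gg'|$. Taking $g=f_v,f_v',f_v''$ shows that
$\|A_t\|\le C$ on $I_n$, which is the upper bound in (ii).

\smallskip
{\bf Lower bound.} As is customary in estimates of Christoffel functions, we use test polynomials
that peak at one point. Let $m$ be the largest odd integer with $3m\le n$, so that $n\le8m$. The
relation $R(\sin\phi)=\sin(m\phi)/(m\sin\phi)$ defines a polynomial $R$ of degree $m-1$, with
$$R(0)=1,\qquad|R(u)|\le\min\Big(1,\frac1{m|u|}\Big)\quad\text{for }|u|\le1.$$
Let $D$ be the diameter of $\supp\mu$ and fix $t\in I_n$. For $k=0,1,2$, put
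$$Q_k(x)=\sqrt n\,\frac{s^k}{k!}\,R\Big(\frac{s}{nD}\Big)^3,\qquad\text{where }s=nx-t.$$
The degree of $Q_k$ is less than $n$, so $Q_k=P_{v_k}$ for some $v_k\in\R^{n+1}$. For
$x\in\supp\mu$ we have $|s|\le nD$, and hence
$$Q_k(x)^2\le ns^{2k}\min(1,8D/|s|)^6\le\frac{Cn}{1+(nx-t)^2}.$$
The right side has Lebesgue integral $C\pi$, and it is $O(1/n)$ outside $[a',b']$, uniformly in
$t$. Since the density of $\mu$ is bounded above on $[a',b']$, it follows that
$|v_k|^2=\int Q_k^2\,d\mu\le C$.

Let $Y$ be the matrix with columns $v_0,v_1,v_2$. As $f_{v_k}(t+s)=s^k/k!+O(s^{k+1})$ for $s\to0$,
the $3\times3$ matrix $A_tY$ is triangular with unit diagonal. Its entries are bounded by $C$, so
its inverse has norm at most $C$. Therefore $|w|\le C|Y^\top A_t^\top w|\le C|A_t^\top w|$ for all
$w\in\R^3$, which completes the proof. \qed

\section{A counting formula and a criterion for normality}\label{sect:method}

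For a Borel function $G:\R^3\to\R$ we write, whenever the integral exists,
$$S_n^G(v)=\int_{I_n}G(A_tv)\,dt.$$
Let $\rho$ be the finite measure $(M/2\pi)^{3/2}e^{-|w|^2/(2M)}\,dw$ on $\R^3$, which does not
depend on $n$. By Lemma \ref{lemma:bounds}(ii), the covariance matrix $A_tA_t^\top$ of $A_t\xi$ has
its eigenvalues in $[1/M,M]$. So the density of $A_t\xi$ is at most that of $\rho$, and
\begin{equation}\label{eqn:dom}
\E\,G(A_t\xi)^2\le\|G\|_{L^2(\rho)}^2,\qquad t\in I_n.
\end{equation}

{\bf The counting formula.} The following is proved in Section \ref{sect:count}.

\begin{proposition}\label{prop:count}
Let
$$F(x,y,z)=\frac1\pi\,\frac{|y|\,(y^2-2xz)}{x^2+y^4},\qquad F(0,0,z)=0.$$
Then $F\in L^2(\rho)$, and $|N_n([a,b])-S_n^F(\xi)|\le1$ almost surely.
\end{proposition}

{\bf Gaussian interpolation.} Let $C_b^\infty$ be the class of smooth functions that are bounded
together with each of their derivatives. Inside $\E$, $\Var$ and $\Cov$, functions on $\R^{n+1}$ are
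evaluated at $\xi$ unless another argument is shown. For $0\le r\le1$, let
$$T_rg(v)=\E\,g\big(rv+\sqrt{1-r^2}\,\xi\big).$$
These Ornstein--Uhlenbeck operators are symmetric with respect to the law of $\xi$, and
$T_r=T_{\sqrt r}T_{\sqrt r}$. For $U,V\in C_b^\infty(\R^{n+1})$ we have the standard identity
\begin{equation}\label{eqn:cov}
\Cov(V,U)=\int_0^1\E\langle\nabla V,T_r\nabla U\rangle\,dr.
\end{equation}
Indeed, let $\xi'$ be an independent copy of $\xi$, and differentiate
$\E\,V(\xi)U(r\xi+\sqrt{1-r^2}\,\xi')$ in $r$. After Gaussian integration by parts in $\xi$ and in
$\xi'$, the two terms containing $\Delta U$ cancel, and the integrand of \eqref{eqn:cov} remains.
Taking $V=U$ gives
\begin{equation}\label{eqn:var}
\Var(U)=\int_0^1\E|T_{\sqrt r}\nabla U|^2\,dr\le\|\nabla U\|_\infty^2.
\end{equation}

{\bf The criterion.} We will obtain \eqref{eqn:goal} from the following statement.

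\begin{proposition}\label{prop:gau}
Suppose that for every $\eps>0$ there are real functions $U_n\in C_b^\infty(\R^{n+1})$ such that
\begin{equation}\label{eqn:smooth}
\lim_{n\to\infty}\|\nabla U_n\|_\infty\|\nabla^2U_n\|_\infty=0
\end{equation}
and
\begin{equation}\label{eqn:approx}
\limsup_{n\to\infty}\Var(W_n-U_n)\le\eps^2.
\end{equation}
Then \eqref{eqn:goal} holds for every $\la\in\R$.
\end{proposition}

\begin{proof}
We may assume that $\E U_n=0$. Write $U=U_n$, $\sigma^2=\Var(U)$ and
$\delta=\|\nabla U\|_\infty\|\nabla^2U\|_\infty$, and set
$$\Gamma=\int_0^1\langle\nabla U,T_r\nabla U\rangle\,dr.$$
By \eqref{eqn:cov}, $\E\Gamma=\sigma^2$. The product rule and the relation
$\nabla T_rg=rT_r\nabla g$ give $|\nabla\Gamma|\le2\delta$, so $\E|\Gamma-\sigma^2|\le2\delta$ by
\eqref{eqn:var}. Let $\varphi(\la)=\E e^{i\la U}$. Applying \eqref{eqn:cov} to the real and
imaginary parts of $V=e^{i\la U}$, we get
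$$\varphi'(\la)=i\,\E\big(e^{i\la U}U\big)=-\la\,\E\big(e^{i\la U}\Gamma\big).$$
Hence $|\varphi'(\la)+\la\sigma^2\varphi(\la)|\le2\delta|\la|$, and
$$\big|\varphi(\la)-e^{-\la^2\sigma^2/2}\big|
=\Big|\int_0^\la e^{(u^2-\la^2)\sigma^2/2}\big(\varphi'(u)+u\sigma^2\varphi(u)\big)\,du\Big|
\le\delta\la^2.$$
By \eqref{eqn:smooth}, this proves \eqref{eqn:goal} with $U_n$ in place of $W_n$. Both
$X\mapsto\E e^{i\la X}$ and $X\mapsto e^{-\la^2\|X\|_2^2/2}$ are $|\la|$-Lipschitz on real $L^2$.
So by \eqref{eqn:approx}, the absolute value of the difference in \eqref{eqn:goal} has upper limit
at most $2|\la|\eps$, and $\eps$ is arbitrary.
\end{proof}

Given $\eps>0$, we use $F\in L^2(\rho)$ to choose $F_\eps\in C_c^\infty(\R^3)$, independent of $n$,
with
\begin{equation}\label{eqn:choice}
M\sqrt{b-a}\,\|F-F_\eps\|_{L^2(\rho)}\le\eps,\qquad\text{and we set}\qquad
U_n=\frac1{\sqrt n}S_n^{F_\eps}.
\end{equation}
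Clearly $U_n\in C_b^\infty(\R^{n+1})$. The next two sections check the two conditions for this
choice.

\section{Smooth integrands: verification of Condition \eqref{eqn:smooth}}\label{sect:smooth}

For $u,v\in\R^{n+1}$, inequality \eqref{eqn:dual} and Lemma \ref{lemma:bounds}(i) give,
respectively,
\begin{align*}
|\nabla U_n(v)|^2&=\frac1n\Big|\int_{I_n}A_t^\top\nabla F_\eps(A_tv)\,dt\Big|^2
\le M(b-a)\|\nabla F_\eps\|_\infty^2,\\
|\langle\nabla^2U_n(v)u,u\rangle|
&=\frac1{\sqrt n}\Big|\int_{I_n}\langle\nabla^2F_\eps(A_tv)A_tu,A_tu\rangle\,dt\Big|
\le\frac{M\|\nabla^2F_\eps\|_\infty}{\sqrt n}\,|u|^2.
\end{align*}
Since the Hessian is symmetric, the product in \eqref{eqn:smooth} is $O(n^{-1/2})$ for fixed $\eps$.

\section{A variance inequality: verification of Condition \eqref{eqn:approx}}\label{sect:approx}

\begin{lemma}\label{lemma:var}
For every $G\in L^2(\rho)$ we have $\Var(S_n^G)\le M^2(b-a)\,n\,\|G\|_{L^2(\rho)}^2$.
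\end{lemma}

\begin{proof}
By Cauchy--Schwarz and \eqref{eqn:dom},
$\E\big(\int_{I_n}|G(A_t\xi)|\,dt\big)^2\le|I_n|^2\|G\|_{L^2(\rho)}^2$. So for fixed $n$ the
variable $S_n^G(\xi)$ is defined almost surely, and both sides of the claimed inequality are
continuous in $G\in L^2(\rho)$. We may therefore assume that $G\in C_c^\infty(\R^3)$.

Put $G_t(v)=G(A_tv)$. The gradient $\nabla G_t(v)=A_t^\top\nabla G(A_tv)$ always lies in the range
of $A_t^\top$, and so do its averages. Thus for fixed $r$ and $v$ we can write
$T_r\nabla G_t(v)=A_t^\top w_t$, where $w_t=T_r((\nabla G)\circ A_t)(v)$. By \eqref{eqn:dual} and
the lower bound in Lemma \ref{lemma:bounds}(ii),
$$|T_r\nabla S_n^G(v)|^2=\Big|\int_{I_n}A_t^\top w_t\,dt\Big|^2\le M\int_{I_n}|w_t|^2\,dt
\le M^2\int_{I_n}|T_r\nabla G_t(v)|^2\,dt.$$
Replace $r$ by $\sqrt r$ and $v$ by $\xi$, take expectations, and integrate over $r\in[0,1]$. The
identity in \eqref{eqn:var}, used on both sides, yields
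$$\Var(S_n^G)\le M^2\int_{I_n}\Var(G_t)\,dt,$$
and the lemma follows from \eqref{eqn:dom}.
\end{proof}

Up to an additive constant, $\sqrt n\,(W_n-U_n)$ equals $\big(N_n([a,b])-S_n^F\big)+S_n^{F-F_\eps}$.
Hence Proposition \ref{prop:count}, Lemma \ref{lemma:var} and \eqref{eqn:choice} give
$$\sqrt{\Var(W_n-U_n)}\le\frac1{\sqrt n}+M\sqrt{b-a}\,\|F-F_\eps\|_{L^2(\rho)}
\le\frac1{\sqrt n}+\eps,$$
which implies \eqref{eqn:approx}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:CLT}}

By Proposition \ref{prop:count} and Lemma \ref{lemma:var} with $G=F$, the variance of $W_n$ is
bounded. By Sections \ref{sect:smooth} and \ref{sect:approx}, Proposition \ref{prop:gau} applies
and gives \eqref{eqn:goal}. This proves Theorem \ref{thm:main}.

Under the hypotheses of Theorem \ref{thm:CLT}, the density of $\mu$ is positive and continuous on
the compact interval $[a',b']$, so Theorem \ref{thm:main} applies. Since $\Var(W_n)\to c_{a,b}$ by
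Theorem \ref{thm:var}, we get $\E e^{i\la W_n}\to e^{-\la^2c_{a,b}/2}$ for every $\la$. By L\'evy's
continuity theorem, $W_n/\sqrt{c_{a,b}}$ converges in distribution to $\BN(0,1)$. \qed

\section{Proof of Proposition \ref{prop:count}}\label{sect:count}

{\bf Square integrability.} By Cauchy--Schwarz, $(y^2-2xz)^2\le(y^4+x^2)(1+4z^2)$. So for $y\ne0$,
$$\int_\R F(x,y,z)^2\,dx\le\frac{1+4z^2}{\pi^2}\int_\R\frac{y^2}{x^2+y^4}\,dx=\frac{1+4z^2}{\pi}.$$
The right side is integrable against $e^{-(y^2+z^2)/(2M)}\,dy\,dz$, and thus $F\in L^2(\rho)$.

\smallskip
{\bf Counting.} Let $f=f_\xi$. Almost surely $f$ has no multiple real root and does not vanish at
$na$ or $nb$. To see this, condition on $\xi_1,\dots,\xi_n$ with $\xi_n\ne0$. Then $f$ is a fixed
nonconstant polynomial plus the constant $\gamma_0\xi_0/\sqrt n$. Such a polynomial has finitely
many critical values, so only finitely many values of $\xi_0$ have to be excluded.

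On this event $F(f,f',f'')$ is continuous on $I_n$. Away from the roots of $f$, define
$$\theta=\arctan\frac{f'|f'|}{f}\in\Big(-\frac\pi2,\frac\pi2\Big).$$
Since $y\mapsto y|y|$ is $C^1$ with derivative $2|y|$, we have
$$\theta'=\frac{2|f'|f''f-|f'|f'^2}{f^2+f'^4}=-\pi F(f,f',f'').$$
At a root of $f$, the ratio $f'/f$ tends to $-\infty$ from the left and to $+\infty$ from the right,
while $|f'|$ has a positive limit. So $\theta$ jumps by $+\pi$ at each root, and
$$\theta(nb)-\theta(na)=\pi N_n([a,b])-\pi S_n^F(\xi).$$
The left side has absolute value less than $\pi$, which finishes the proof. \qed

\end{document}
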